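\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title[Endomorphisms with the same preperiodic points]{Endomorphisms of projective space with the same preperiodic points over function fields}
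\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the arithmetic Hodge Index Theorem, two endomorphisms of $\P^N$ over a global function field which share a Zariski dense set of preperiodic points share all of them. Carney asked when this happens, and how the two maps must then be related. We answer both questions, in every dimension $N\ge2$ and every positive characteristic, for a set of maps $f$ of density one: the only endomorphisms, of any degree, sharing a dense set of preperiodic points with $f$ are the iterates of $f$. This follows from a non-Archimedean version of the Levin--Przytycki theorem in arbitrary dimension. Non-Archimedean Julia sets need not be rigid, and we use isolated preperiodic points in their place. To produce these, we prove an isolation theorem for periodic points in several variables in characteristic $p$.
\end{abstract}

\maketitle

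\section{Introduction}\label{intro}

A problem going back to Fatou and Julia asks how much of a rational map can be recovered from its dynamics. Levin and Przytycki \cite{LP} showed that two non-exceptional complex rational functions have the same measure of maximal entropy exactly when suitable iterates satisfy an algebraic identity, and Ye \cite{Ye} showed that a generic rational function of degree at least three shares this measure only with its iterates. The arithmetic form of the problem concerns the set $\Prep(f)$ of preperiodic points. Baker--DeMarco \cite{BD} and Yuan--Zhang \cite{YZ} proved that if $\Prep(f)\cap\Prep(g)$ is Zariski dense then $\Prep(f)=\Prep(g)$, and Carney \cite{Car} established this for polarized dynamical systems over global function fields.

That theorem does not produce any relation between $f$ and $g$. In \cite[Section 5.1]{Car}, Carney asks when $\Prep(f)=\Prep(g)$ holds and how closely the maps must then be related, and expects this to be very hard beyond dimension one. Here we answer both questions for almost every $f$, with no restriction on $g$.

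Let $K$ be the function field of a smooth projective curve over a finite field. Fix a divisor $D$ of positive degree on the curve. We say that a property holds for \emph{almost all} endomorphisms of $\P^N_K$ of degree $d$ if, among the $(N+1)$-tuples of forms of degree $d$ with coefficients in $H^0(nD)$, the proportion defining an endomorphism with that property tends to $1$ as $n\to\infty$.

\begin{theorem}\label{introtorelli}
Let $N\ge2$ and $d\ge2$. Almost all endomorphisms $f$ of $\P^N_K$ of degree $d$ have the following property. If $g$ is an endomorphism of $\P^N_{\overline K}$ of any degree at least two, and $\Prep(f)\cap\Prep(g)$ is Zariski dense, then $g$ is an iterate of $f$.
\end{theorem}

The condition on $f$ is explicit. It consists of a condition modulo the square of one prime, together with a condition on the multipliers at one fixed point; see Theorem~\ref{simplethm}. The characteristic may divide $d$, and $g$ is not assumed separable.

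\subsection{A non-Archimedean Levin--Przytycki theorem}
Theorem~\ref{introtorelli} comes from a more general result. Fix a place $v$ of $\overline K$. A \emph{source} of $f$ is a periodic point $x$ all of whose multipliers have $v$-adic absolute value greater than one. Its \emph{unstable set} consists of the points having a backward orbit which converges to $x$, under an iterate of $f$ fixing $x$. We call the source \emph{marked} if its unstable set contains a Zariski dense set of $v$-adically isolated points of $\Prep(f)$.

\begin{theorem}\label{intromain}
Let $f$ and $g$ be endomorphisms of $\P^N_{\overline K}$ of degree at least two, and suppose $f$ has a marked source at some place. Then $\Prep(f)\cap\Prep(g)$ is Zariski dense if and only if there are integers $b,n\ge1$ with
\[f^b\circ g^n=f^b\circ f^b.\]
\end{theorem}

In both theorems, a dense set of common preperiodic points can be replaced by a generic sequence of points whose two canonical heights tend to zero. We thus obtain the dynamical Manin--Mumford and Bogomolov statements for the diagonal of $\P^N\times\P^N$ under these pairs of maps (Corollary~\ref{equivalences}). Some hypothesis on $f$ is necessary, but we do not classify the exceptions. Section~\ref{future} describes what remains open.

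The closest earlier results are in characteristic zero. In higher dimension, Y.~Zhang \cite{Zh1} treats pairs of regular polynomial endomorphisms over the complex numbers, obtaining the Levin--Przytycki relation in dimension two and generic uniqueness among polynomial maps of a given degree. He also shows in \cite{Zh2} that a general complex endomorphism of $\P^N$ commutes only with its iterates. In dimension one, Gong--Yap \cite{GY} prove rigidity of non-Archimedean polynomial Julia sets in residue characteristic zero, and Ji--Yap \cite{JY} develop non-Archimedean rigidity for rational functions. In characteristic $p$ there are results for particular families of one-variable polynomials, such as \cite{Ghi}. We know of no earlier answer to Carney's questions in positive characteristic when $N\ge2$.

\subsection{Outline of paper and sketch of methods}
Section~\ref{defs} recalls what the Hodge Index Theorem says about Green functions, and proves some lemmas on analytic maps of balls.

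Theorem~\ref{intromain} is proven in Section~\ref{mainproof}. We begin as Levin \cite{Lev} and Levin--Przytycki \cite{LP} do, by renormalizing $g$ at a source of $f$ to obtain a normal family. Over the complex numbers one continues by showing that the local symmetries of the Julia set or its measure are discrete. This fails in positive residue characteristic, where the Julia set can be a compact group \cite[Section 1.4]{GY}. We observe instead that the renormalized maps take only finitely many values at each isolated preperiodic point. These values also satisfy a linear recurrence up to an error tending to zero, so they are eventually periodic, with a period independent of the point. This gives a commutation relation, and a second renormalization gives the theorem.

Section~\ref{simple} constructs marked sources. We first show that a non-repelling periodic point in characteristic $p$ is isolated when no multiplier is zero or a root of unity. We then study maps whose reduction at some place has a single simple base point. For these the Green function is explicit, and we determine its linear symmetries. A count over places finishes the proof of Theorem~\ref{introtorelli}.

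Finally, Section~\ref{future} gives corollaries and examples.

\section{Preliminaries}\label{defs}

Throughout, $E$ is a non-Archimedean local field and $\C$ is the completion of its algebraic closure. We replace $E$ by a finite extension whenever convenient. Vectors carry the maximum norm $|\cdot|$, and $\B(r)$ is the closed ball of radius $r\in|\C^\times|$ about the origin. A function on a closed ball is \emph{analytic} if it belongs to the Tate algebra of the ball; see \cite{BGR} for the basic properties of these algebras. Endomorphisms of $\P^N$ are non-constant, hence finite and flat, and $\deg$ is the degree of the defining forms.

\subsection{Green functions and the Hodge Index Theorem}
Let $f$ have degree $d\ge2$, with homogeneous lift $\widehat f$. Its Green function on $\C^{N+1}\setminus\{0\}$ is
\[G_f(z):=\lim_{n\to\infty}d^{-n}\log|\widehat f^{\,n}(z)|.\]
It is continuous, $G_f-\log|\cdot|$ is a bounded function on $\P^N(\C)$, and $G_f\circ\widehat f=dG_f$. Changing the lift adds a constant. Over $K$, the Green functions at all places form the canonical adelic metric $\overline L_f$ on $\cO(1)$, whose height is the canonical height $\widehat h_f$.

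\begin{proposition}[Carney]\label{hodge}
Let $f,g$ be endomorphisms of $\P^N_{\overline K}$ of degree at least two. Suppose that $\{\widehat h_f+\widehat h_g<\epsilon\}$ is Zariski dense for every $\epsilon>0$. Then $\Prep(f)=\Prep(g)$, and $G_f-G_g$ is constant at every place.
\end{proposition}

\begin{proof}
This is the argument of \cite[Section 4.3]{Car}. The nef bundle $\overline L_f+\overline L_g$ has essential minimum zero. By Zhang's inequality its top self-intersection vanishes, and so do all the numbers $\overline L_f^i\cdot\overline L_g^{N+1-i}$. Hence
\[(\overline L_f-\overline L_g)^2\cdot(\overline L_f+\overline L_g+\overline C)^{N-1}=0\]
for a constant metrized bundle $\overline C$ of positive degree. As $\operatorname{Pic}^0(\P^N)=0$, the equality case of the Hodge Index Theorem \cite[Theorem 3.1]{Car} says that $\overline L_f-\overline L_g$ is constant. The two heights then differ by a constant, which is zero because both have minimum zero. Over a global field the points of height zero are the preperiodic points.
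\end{proof}

\subsection{Analytic maps of balls}
Fix $f$ over $E$ and write $G=G_f$. A map $\phi:\B(r)\to\P^N$, from a ball of any dimension, is \emph{analytic} if it has a nowhere vanishing analytic lift $\widehat\phi$. Two lifts differ by a unit of the Tate algebra, and units have constant absolute value. So
\[\gamma_\phi(u):=G(\widehat\phi(u))-G(\widehat\phi(0))\]
depends only on $\phi$. The next two lemmas play the roles of the theorems of Montel and Hurwitz.

\begin{lemma}\label{montel}
For each $M\ge0$ there is $R\ge1$ with the following property. If $\phi:\B(r)\to\P^N$ is analytic and $|\gamma_\phi|\le M$, then for $|u|<r/R$ the point $\phi(u)$ lies in a standard affine chart depending only on $\phi(0)$, and $|\phi(u)-\phi(0)|\le R|u|/r$.
\end{lemma}

\begin{proof}
Normalize so that $|\widehat\phi(0)|=1$. Since $G-\log|\cdot|$ is bounded, $|\widehat\phi|\le R$ with $R$ depending only on $M$ and $f$. The Cauchy estimates give $|\widehat\phi(u)-\widehat\phi(0)|\le R|u|/r$. A coordinate of $\widehat\phi$ of absolute value one at the origin therefore keeps absolute value one for $|u|<r/R$, and we divide by it.
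\end{proof}

\begin{lemma}\label{hurwitz}
Let $\phi$ be an analytic map from a ball in $\C^N$ to $\C^N$, with an isolated zero at $\eta$. For every sufficiently small closed ball $B$ about $\eta$ there is $\epsilon>0$ such that every analytic $\psi:B\to\C^N$ with $\sup_B|\psi-\phi|<\epsilon$ has a finite, non-empty set of zeros.
\end{lemma}

\begin{proof}
Rescale so that $B=\B(1)$ and $\eta=0$ is the only zero of $\phi$. By the Nullstellensatz, $u_i^M=\sum_ja_{ij}\phi_j$ for some $M$ and some $a_{ij}\in\C\langle u\rangle$. Choose $\epsilon$ with $\epsilon\max\|a_{ij}\|<1$. Put $\chi=\psi-\phi$ and
\[A:=\C\langle u,s\rangle/(\phi_1+s\chi_1,\dots,\phi_N+s\chi_N).\]
In $A$, each $u_i^M$ equals the series $-s\sum_j a_{ij}\chi_j$, of norm less than one. By successive approximation, $A$ is generated as a $\C\langle s\rangle$-module by the monomials in $u$ with all exponents less than $M$. By Krull's theorem $A$ has dimension at least one at $(u,s)=(0,0)$. So $\C\langle s\rangle\to A$ is finite and injective, and its fiber over $s=1$ is finite and non-empty.
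\end{proof}

In particular, endomorphisms of $\P^N(\C)$ are open maps.

\begin{definition}
An endomorphism $h$ over a finite extension of $E$ is \emph{compatible} with $f$ if $h^{-1}(\Prep(f))=\Prep(f)$ and $G\circ\widehat h-(\deg h)G$ is constant.
\end{definition}

Compatible maps include $f$, are closed under composition, and satisfy
\begin{equation}\label{scaling}
\gamma_{h\circ\phi}=(\deg h)\gamma_\phi.
\end{equation}
We call a point \emph{isolated} if it is an isolated point of $\Prep(f)\subset\P^N(\C)$. A compatible map is open and has finite fibers, so both images and preimages of isolated points under it are isolated.

\subsection{Sources}\label{sources}
Let $x$ be a source, fixed by an iterate $F$ of $f$. Its unstable set $W(x)$ does not depend on the choice of iterate. Put $DF(x)$ in Jordan form with small off-diagonal entries, and rescale. This gives an affine chart $\iota:\B(1)\to\P^N$ with $\iota(0)=x$, and an inverse branch $\beta:\B(1)\to\B(1)$ with
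\[F\circ\iota\circ\beta=\iota,\qquad\beta(0)=0,\qquad|\beta(u)|\le\theta|u|,\qquad\theta<1.\]
Both are defined over $E$, after a finite extension. We call this an \emph{adapted chart}, and we call $\eta\in\B(1)$ a \emph{marker} if $\iota(\eta)$ is isolated. If $\eta$ is a marker, so is $\beta(\eta)$.

\begin{lemma}\label{markersdense}
Let $x$ be a marked source, $B\subset\B(1)$ a ball about the origin, and $V\subset\P^N$ Zariski closed. Suppose that for every marker $\eta\in B$ we have $\iota\beta^m(\eta)\in V$ for all large $m$. Then $V=\P^N$.
\end{lemma}

\begin{proof}
An isolated point $z\in W(x)$ can be written $F^j\iota(\eta)$ with $\eta\in B$, and $\eta$ is a marker. The Zariski closures of the sets $\{\iota\beta^m(\eta):m\ge m_0\}$ decrease with $m_0$, so they stabilize at some $V'\subset V$. Then $F(V')\subset V'$, and hence $z\in V'$. The points $z$ are dense by hypothesis.
\end{proof}

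We will use the following form of the Poincar\'e--Dulac theorem.

\begin{lemma}\label{dulac}
There are an injective analytic map $\Psi$ from a ball about $x$ to some $\C^s$, with $\Psi(x)=0$, and a matrix $\Lambda\in\GL_s(\C)$ such that $\Psi\circ F=\Lambda\circ\Psi$ near $x$.
\end{lemma}

\begin{proof}
Let $\fm$ be the ideal of the origin in the Tate algebra of $\B(1)$. The operator $\beta^*$ has norm at most $\theta^r$ on $\fm^r$. Choose $r\ge2$ so that $\theta^r$ is less than the absolute value of every eigenvalue of $D\beta(0)$. Let $P$ be the factor of the characteristic polynomial of $\beta^*$ on $\fm/\fm^r$ formed by the roots of absolute value greater than $\theta^r$. Then $P(\beta^*)$ is invertible on $\fm^r$, so its kernel on $\fm$ maps isomorphically to its kernel on $\fm/\fm^r$. This kernel is finite-dimensional and surjects onto $\fm/\fm^2$, and $\beta^*$ acts invertibly on it. A basis gives $\Psi$, which is injective near $x$ by the inverse function theorem.
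\end{proof}

\section{Proof of the rigidity theorem}\label{mainproof}

\subsection{Statement of results}
The main result of this section is local, and holds in any characteristic.

\begin{theorem}\label{local}
Let $f,g$ be endomorphisms of $\P^N_E$ of degree at least two, and suppose that $f$ has a marked source. If $\Prep(f)=\Prep(g)$ and $G_f-G_g$ is constant, then $f^b\circ g^n=f^{2b}$ for some $b,n\ge1$.
\end{theorem}

Together with Proposition~\ref{hodge}, this gives one direction of Theorem~\ref{intromain}. Conversely, the relation implies
\begin{equation}\label{iterated}
f^b\circ g^{nj}=f^{b(j+1)}\qquad\text{for all }j\ge0.
\end{equation}
As $f^b$ has finite fibers, it follows that $\Prep(f)=\Prep(g)$. This set is Zariski dense by the definition of a marked source.

The hypotheses of Theorem~\ref{local} imply that $g$ is compatible with $f$, and this is all that we will use.

\subsection{Renormalization}
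Let $x$ be a source, with $F$, $\iota$ and $\beta$ as in Section~\ref{sources}.

\begin{proposition}\label{renormalize}
Let $h_n$ be compatible maps, all defined over $E$ and all sending $x$ to the same point $x'$. Let $m_n\ge0$ be integers such that the numbers $c_n=\deg h_n/(\deg F)^{m_n}$ lie in a compact subset of $(0,\infty)$. Put
\[\phi_n:=h_n\circ\iota\circ\beta^{m_n}.\]
Then for every sufficiently small ball $B$ about the origin:
\begin{enumerate}
\item The $\phi_n$ map $B$ into a prescribed ball about $x'$, and form a relatively compact family for uniform convergence on $B$.
\item For every $\phi$ in the closure of this family, every point of $B$ is isolated in its fiber under $\phi$.
\item For every marker $\eta\in B$, the set $\{\phi_n(\eta):n\ge0\}$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{scaling}, $\gamma_{\phi_n}=c_n\gamma_\iota$ on $\B(1)$, and this is bounded independently of $n$. By Lemma~\ref{montel}, in coordinates centered at $x'$ we have $|\phi_n(u)|\le R|u|$ on a fixed ball. The coefficients of the $\phi_n$ lie in the locally compact field $E$, so the family is relatively compact on any smaller ball. This proves (1). Let $\mathcal K$ be its closure on one such ball. By continuity of $G$, each $\phi\in\mathcal K$ satisfies $\gamma_\phi=c\gamma_\iota$ for some $c>0$.

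Suppose that the origin is not an isolated zero of some $\phi\in\mathcal K$. Choose a curve through the origin in the zero locus and normalize it. This gives a non-constant analytic map $a$ on a one-dimensional disc, with $a(0)=0$ and $\phi\circ a$ constant. Then $\gamma_{\iota\circ a}=0$, so $\gamma_{F^j\circ\iota\circ a}=0$ for all $j$. By Lemma~\ref{montel} there is a smaller disc which all the maps $F^j\circ\iota\circ a$ send into a neighborhood of $x$ on which $\beta$ is a left inverse of $F$. On that disc $|a|\le\theta^j$ for every $j$, a contradiction.

So Lemma~\ref{hurwitz} applies to each $\phi\in\mathcal K$ at the origin, giving a ball $B_\phi$ and a number $\epsilon_\phi$. If $\phi'\in\mathcal K$ is within $\epsilon_\phi$ of $\phi$, and $\eta\in B_\phi$ satisfies $R|\eta|<\epsilon_\phi$, then $\phi'-\phi'(\eta)$ has finitely many zeros in $B_\phi$. Compactness of $\mathcal K$ now gives (2).

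If (3) fails, pass to a subsequence along which the $\phi_n(\eta)$ are distinct and $\phi_n\to\phi$. Choose a small ball about $\eta$ containing no other point of $\iota^{-1}(\Prep(f))$. By (2) and Lemma~\ref{hurwitz}, for large $n\ne n'$ this ball contains a point $\eta'$ with $\phi_n(\eta')=\phi_{n'}(\eta)$. The right side is preperiodic. Since $h_n$ is compatible, $\iota(\eta')$ is preperiodic too. Thus $\eta'=\eta$, a contradiction.
\end{proof}

\begin{lemma}\label{imagesource}
If $h$ is compatible, $x$ is a source, and $x'=h(x)$ is periodic, then $x'$ is a source.
\end{lemma}

\begin{proof}
Choose $F$ fixing both points, and let $\phi$ be a limit of the maps $\phi_m=F^m\circ h\circ\iota\circ\beta^m$. Let $(\cO,\fm)$ and $(\cO',\fm')$ be the completed local rings at $0$ and $x'$. By Proposition~\ref{renormalize}, $\phi^*:\cO'\to\cO$ is finite. Both rings are regular of dimension $N$, so it is faithfully flat. Hence there is $r\ge2$ with $(\phi^*)^{-1}(\fm^r)\subset\fm'^2$.

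Suppose $DF(x')$ has an eigenvalue $\mu$ with $|\mu|\le1$. Choose $w\in\fm'/\fm'^r$ in the generalized $\mu$-eigenspace of $F^*$, with non-zero linear part. The sequence $(F^*)^mw$ is bounded, as the absolute value is non-Archimedean, while $(\beta^*)^m\to0$ on $\fm/\fm^r$. Therefore
\[\phi_m^*w=(\beta^*)^m(h\circ\iota)^*(F^*)^mw\longrightarrow0.\]
So $\phi^*w=0$ in $\fm/\fm^r$, contrary to the choice of $r$.
\end{proof}

\subsection{Commutation}

\begin{proposition}\label{commute}
Let $x$ be a marked source, and let $h$ be a compatible map such that $h(x)$ is periodic. Then $h$ commutes with an iterate of $f$.
\end{proposition}

\begin{proof}
Choose $F$ fixing $x$ and $x'=h(x)$, and put $\phi_m=F^m\circ h\circ\iota\circ\beta^m$. By Lemma~\ref{imagesource}, $x'$ is a source; let $\Psi$ and $\Lambda$ be given by Lemma~\ref{dulac} at $x'$. Take $B$ as in Proposition~\ref{renormalize}, with every $\phi_m(B)$ in the domain of $\Psi$. The maps $\psi_m=\Psi\circ\phi_m$ satisfy
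\[\psi_{m+1}=\cL\psi_m,\qquad\text{where }\cL\psi:=\Lambda\circ\psi\circ\beta.\]
Indeed this holds near the origin, and hence on $B$. The operator $\cL$ is linear. Choose $r$ with $\|\Lambda\|\theta^r<1$, so that $\cL$ is a strict contraction on maps vanishing to order at least $r$. Let $Q(X)=\sum_i q_iX^i$ be its characteristic polynomial on the finite-dimensional quotient by these maps. Then $Q(\cL)\psi_0$ vanishes to order at least $r$, and so
\[\sum_iq_i\psi_{m+i}=\cL^mQ(\cL)\psi_0\longrightarrow0\qquad\text{on }B.\]

Let $\eta\in B$ be a marker and put $a_m=\psi_m(\eta)$. By Proposition~\ref{renormalize} this sequence takes finitely many values. So does $\sum_i q_ia_{m+i}$, which must therefore vanish for large $m$. A linear recurrence sequence with finitely many values is eventually periodic. Thus a tail of $(a_m)$ is annihilated by a monic divisor of $Q$ which also divides some $X^n-1$. There are only finitely many such divisors, so they all divide a single polynomial $X^l-1$, with $l\ge1$ independent of $\eta$.

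We conclude that $a_{m+l}=a_m$ for large $m$, that is,
\[\Lambda^m\psi_l(\beta^m\eta)=\Lambda^m\psi_0(\beta^m\eta).\]
Since $\Lambda$ and $\Psi$ are injective, $F^l\circ h$ and $h\circ F^l$ agree at $\iota\beta^{m+l}(\eta)$ for all large $m$. By Lemma~\ref{markersdense} they agree everywhere.
\end{proof}

\subsection{Common iterates}

\begin{proposition}\label{common}
Suppose $f$ has a marked source. A compatible map $h$ of degree at least two which commutes with an iterate of $f$ has an iterate in common with $f$.
\end{proposition}

\begin{proof}
Let $F$ be an iterate which commutes with $h$ and fixes a marked source $x$. Then $h$ acts on the finite set of fixed points of $F$. Replacing $h$ by an iterate, we may assume it fixes $h(x)$. By Lemma~\ref{imagesource}, $h(x)$ is a source. It is marked, because $h$ sends $W(x)$ into $W(h(x))$, isolated points to isolated points, and dense sets to dense sets. So we may assume $h(x)=x$.

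Apply Proposition~\ref{renormalize} to
\[\phi_j=h^j\circ\iota\circ\beta^{m_j},\qquad m_j=\left\lfloor\frac{j\log\deg h}{\log\deg F}\right\rfloor.\]
Define $\Psi$, $B$ and $\cL$ as in the previous proof, with $x'=x$. As $h$ and $F$ commute, each $\psi_j=\Psi\circ\phi_j$ lies in $\ker(\cL-1)$. This space is finite-dimensional, since it contains no non-zero map vanishing to order $r$. So there are finitely many markers in $B$ such that an element of $\ker(\cL-1)$ vanishing at these vanishes at all markers in $B$.

The $\psi_j$ take finitely many values at each of the chosen markers. Hence there are $j<j'$ such that $\phi_j$ and $\phi_{j'}$ agree at all markers in $B$. By Lemma~\ref{markersdense},
\[h^{j'}=h^j\circ F^{m_{j'}-m_j}=F^{m_{j'}-m_j}\circ h^j.\]
Since $h^j$ is surjective, $h^{j'-j}=F^{m_{j'}-m_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $x$ be a marked source. The point $g(x)$ is preperiodic for $f$, so $f^a(g(x))$ is periodic for some $a$. By Proposition~\ref{commute}, $f^a\circ g$ commutes with some $f^k$. This remains true when $a$ is increased, so we may assume that $a$ is a positive multiple of $k$. Then $h=f^a\circ g$ commutes with $f^a$, and induction gives $h^i=f^{ai}\circ g^i$ for all $i$.

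By Proposition~\ref{common}, $f^{ai}\circ g^i=f^{ai+c}$ for some $i\ge1$ and some $c$, which is positive by comparing degrees. Hence $f^{ai}\circ g^{ij}=f^{ai+cj}$ for every $j$. Choose $j$ with $cj\ge ai$, and take $b=cj$ and $n=ij$.
\end{proof}

\section{Maps with a simple degeneration}\label{simple}

From now on $E$ has characteristic $p$. Write $\pi$ for a uniformizer, $\tau=|\pi|$, and $\overline k=\overline\F_p$ for the residue field of $\C$. A bar denotes reduction.

\subsection{Isolated periodic points}
For indifferent points in one variable, the next result is due to Lindahl and Rivera-Letelier \cite[Corollary 1.1]{LRL}. Levy \cite{Levy} studies isolation in several variables in characteristic zero. We work with finite differences along an orbit, as Poonen does in \cite{Poo}. The map need not be linearizable.

\begin{theorem}\label{isolated}
Let $F$ be an analytic germ fixing $0\in\C^N$. Suppose every eigenvalue $\lambda$ of $DF(0)$ satisfies $0<|\lambda|\le1$ and is not a root of unity. Then some neighborhood of $0$ contains no other preperiodic point.
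\end{theorem}

\begin{proof}
Passing to an iterate, assume each eigenvalue has $|\lambda|<1$ or $|\lambda-1|<1$. Put $c=\min|\lambda-1|$, so that $0<c\le1$. Choose coordinates in which $A=DF(0)$ is in Jordan form, with off-diagonal entries of absolute value less than $c$. On the generalized $\lambda$-eigenspace, $A-1$ then multiplies norms by $|\lambda-1|$. After rescaling, $F(u)=Au+R(u)$, where $R$ has integral coefficients and vanishes to order at least two. Choose $0<\delta<c$ such that $F$ is injective on the invariant ball $|u|<\delta$. A preperiodic point $x$ in this ball is periodic, and we must show $x=0$.

We first show that its period is a power of $p$. Let $\Pi$ be the projection onto the generalized eigenspaces with $|\lambda-1|<1$, and put $\kappa=\max(\|A-\Pi\|,\delta)<1$. By induction on $m\ge1$, for $y,z$ in the ball,
\[|F^m(y)-F^m(z)-\Pi(y-z)|\le\kappa|y-z|.\]
Suppose $x$ has prime period $l\ne p$ under some iterate $H$, and put $w_i=H^{i+1}(x)-H^i(x)$. As $H$ does not increase distances, the $w_i$ all have the same norm $r>0$. For $i\ge1$ we have $|w_i-\Pi w_0|<r$. Hence $w_1+\dots+w_l$ has norm $|l|r=r$, which is absurd since this sum is zero.

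So the sequence $u(n)=F^n(x)$ has period $p^k$ for some $k$. On sequences of period $p^k$, the operator $(\Delta w)(n)=w(n+1)-w(n)$ satisfies $\Delta^{p^k}=0$. Write $|w|$ for the supremum norm, and for $0<\rho\le1$ define
\[\|w\|_\rho:=\max_{j\ge0}\rho^{-j}|\Delta^jw|.\]
By the Leibniz rule for $\Delta$, this norm is submultiplicative on scalar sequences.

If $u$ is constant, then $(A-1)x=-R(x)$, so $c|x|\le|x|^2$ and $x=0$. Otherwise $\|u\|_\rho$ is continuous in $\rho$, equals $|u|<\delta$ at $\rho=1$, and tends to infinity as $\rho\to0$. Fix $\rho$ with $\|u\|_\rho=\delta$. Then $\|R(u)\|_\rho\le\delta^2$. Let $w$ and $e$ be the components of $u$ and $R(u)$ in the generalized $\lambda$-eigenspace. For every $j$,
\[\Delta^{j+1}w=(A-1)\Delta^jw+\Delta^je.\]
If $\rho\le|\lambda-1|$, solve for $\Delta^jw$ and use descending induction from $j=p^k$. This gives $|\Delta^jw|\le\rho^j\delta^2/c$. If $\rho>|\lambda-1|$, then $\rho>c$, and ascending induction from $j=0$ gives $|\Delta^jw|\le\rho^j\max(|u|,\delta^2/c)$. In either case $\|w\|_\rho<\delta$. This holds for every $\lambda$, contradicting the choice of $\rho$.
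\end{proof}

A standard degree count turns one isolated point into a dense set.

\begin{lemma}\label{backward}
If $f$ is \'etale at a fixed point $y$, then $S=\bigcup_nf^{-n}(y)$ is Zariski dense.
\end{lemma}

\begin{proof}
Let $V$ be the closure of $S$, of dimension $m$. Since $f^{-1}(S)=S$ and $f$ is flat, $f^{-1}(V)=V$. So $f$ permutes the $m$-dimensional components of $V$, and any one of them, say $Y$, satisfies $f^{-n}(Y)=Y$ for some $n\ge1$. As $Y$ meets $S$, it contains $y$. Comparing degrees gives $(f^n)^*[Y]=d^{n(N-m)}[Y]$. But $f^n$ is \'etale at a point of $Y$, so this multiplicity is one and $m=N$.
\end{proof}

\subsection{Simple degenerations}
Put $o=(1:0:\dots:0)\in\P^N(\overline k)$, and use the affine coordinates $u_i=x_i/x_0$.

\begin{definition}\label{simpledef}
An endomorphism $f$ over $E$ has a \emph{simple degeneration} if, after a linear change of coordinates, it has a lift $(f_0,\dots,f_N)$ with integral coefficients such that:
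\begin{enumerate}
\item $o$ is the unique common zero of $\overline f_0,\dots,\overline f_N$.
\item At $o$, the linear parts of $\overline f_1,\dots,\overline f_N$ are independent, and that of $\overline f_0$ is zero.
\item $|f_0(1,0,\dots,0)|=\tau$.
\end{enumerate}
The degeneration is \emph{asymmetric} if in addition:
\begin{enumerate}
\setcounter{enumi}{3}
\item The equations $\overline f_1=\dots=\overline f_N=0$ have exactly $d^N$ solutions, all in the affine chart $\overline k^N$, and only the identity of $\GL_N(\overline k)$ permutes them.
\end{enumerate}
\end{definition}

\begin{theorem}\label{simplethm}
Let $N\ge2$, and let $f$ be an endomorphism of $\P^N_K$ of degree $d\ge2$ with a simple degeneration at some place. Suppose $f$ has a fixed point, not reducing to $o$, at which no multiplier is zero or a root of unity. Let $g$ be an endomorphism of $\P^N_{\overline K}$ of degree at least two such that $\{\widehat h_f+\widehat h_g<\epsilon\}$ is Zariski dense for every $\epsilon>0$. Then $f$ and $g$ have a common iterate. If the degeneration is asymmetric, $g$ is an iterate of $f$.
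\end{theorem}

We begin by describing $f$ near $o$. By (2) and (3), the map $w\mapsto f(\pi w)$ on $\B(1)$ is congruent modulo $\pi$ to an invertible affine map. So $f:\B(\tau)\to\B(1)$ is an isomorphism which multiplies distances by $\tau^{-1}$. Its inverse $\beta$ has a unique fixed point, which is $E$-rational. We translate this point to the origin, which preserves Definition~\ref{simpledef}. Thus $0$ is a source, and $\B(1)$ is an adapted chart.

The map $u\mapsto(f_1(1,u),\dots,f_N(1,u))$ is now an isometric automorphism of the open unit ball. For $\tau<|u|<1$ we have $|f_0(1,u)|\le\max(\tau,|u|^2)<|u|$, and therefore
\begin{equation}\label{annulus}
f(u)\notin\B(1)\qquad\text{if }\tau<|u|<1.
\end{equation}
Put $\ell=-\log\tau$. For $x\in\P^N(\C)$ with lift $z$, define $\nu(x)=d\log|z|-\log|\widehat f(z)|$. Then $\nu(u)=\min(\ell,-\log|u|)$ for $|u|<1$, and $\nu=0$ elsewhere. Moreover
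\begin{equation}\label{green}
G(z)=\log|z|-\sum_{j\ge0}d^{-j-1}\nu(f^j(x)).
\end{equation}

\begin{lemma}\label{onto}
The morphism $\overline f:\P^N_{\overline k}\setminus\{o\}\to\P^N_{\overline k}$ has finite fibers and generic degree $d^N-1$. The unstable set $W(0)$ is all of $\P^N(\C)$.
\end{lemma}

\begin{proof}
Fix $\overline y\in\P^N(\overline k)$, with $\overline y_j\ne0$. Let $Y$ be the closed set on which $(\overline f_0,\dots,\overline f_N)$ is a multiple of $\overline y$, possibly zero. The only zero of $\overline f_j$ on $Y$ is $o$, so every component of positive dimension passes through $o$. By (2), the restriction of $\overline f_j$ to such a component generates the maximal ideal at $o$. The component is then a curve on which a form of degree $d\ge2$ has one simple zero and no others, contradicting B\'ezout's theorem. So $Y$ is finite. The base scheme of $\overline f$ is the reduced point $o$, which gives the generic degree $d^N-1$.

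Clearly $W(0)$ contains $\B(1)$ and its image. Let $y\notin\B(1)$, with coordinates scaled so that $|y_0|<\max_i|y_i|=1$. For $|s|<1$, let $u(s)$ be the point of the open unit ball with $f_i(1,u(s))=sy_i$ for $1\le i\le N$. This is a power series in $s$ with integral coefficients. The series
\[f_0(1,u(s))-sy_0\]
has constant term of absolute value $\tau$. Its reduction is non-zero, since otherwise $Y$ would contain a formal curve. By Weierstrass preparation it has a root with $0<|s|<1$. At this root $f(u(s))=y$.
\end{proof}

\begin{lemma}\label{cancel}
If $h$ is an endomorphism with $f\circ h=f^j$ for some $j\ge1$, then $h=f^{j-1}$.
\end{lemma}

\begin{proof}
The analytic map $s=h\circ\beta^j:\B(1)\to\P^N$ satisfies $f\circ s=\id$. Scale a lift of $s$ to have Gauss norm one. Its reduction defines a rational map $\overline s$. Unless $\overline s$ is the constant map $o$, we get $\overline f\circ\overline s=\id$, which is impossible as $d^N-1\ge2$. So $s$ sends some residue class of $\B(1)$ into the open unit ball, and hence into $\B(\tau)$ by \eqref{annulus}. On this class $s=\beta$. Thus $h$ and $f^{j-1}$ agree on a non-empty open set.
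\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{simplethm}]
Let $y$ be the given fixed point. On its residue class, $f$ is given by power series with integral coefficients, so its multipliers have absolute value at most one. By Theorem~\ref{isolated}, $y$ is isolated. Its iterated preimages are then isolated, Zariski dense by Lemma~\ref{backward}, and contained in $W(0)$ by Lemma~\ref{onto}. So $0$ is a marked source. Proposition~\ref{hodge} and Theorem~\ref{local} give $f^b\circ g^n=f^{2b}$. Applying Lemma~\ref{cancel} $b$ times, we get $g^n=f^b$.
\end{proof}

\subsection{Symmetries of the Green function}

\begin{proof}[Proof of the second assertion of Theorem~\ref{simplethm}]
We have $g^n=f^b$, and we first show that $g(0)=0$. The maps $g$ and $f^b$ commute, and $Dg(0)$ is invertible. So $g(0)$ is a fixed point of $f^b$ whose multipliers have absolute value $\tau^{-b}$. In the chordal metric,
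\[\|Df(x)\|\le\exp\nu(x)\le\tau^{-1},\]
and the second inequality is strict outside $\B(\tau)$. Hence the orbit of $g(0)$ stays in $\B(\tau)$, which forces $g(0)=0$.

Next we linearize. The matrix $A=Df(0)$ multiplies norms by $\tau^{-1}$, and $A\beta(u)-u$ has order at least two with coefficients divisible by $\pi$. So $A^m\beta^m$ converges on $\B(1)$ to an automorphism $\Psi$, congruent to the identity modulo $\pi$, with $\Psi\circ\beta=A^{-1}\circ\Psi$. The maps $f^m\circ\Psi^{-1}\circ A^{-m}$ glue to a map $\Phi:\C^N\to\P^N$, analytic on every ball, with $f\circ\Phi=\Phi\circ A$.

The germ $\Psi\circ g\circ\Psi^{-1}$ commutes with $A^b$. Comparing the norms of its homogeneous parts shows that it is a linear map $T$. Then $g\circ\Phi=\Phi\circ T$ everywhere. Writing $\gamma=\gamma_\Phi$ and $e=\deg g$, we obtain from \eqref{scaling}
\[\gamma\circ A=d\gamma,\qquad\gamma\circ T=e\gamma.\]
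By \eqref{green}, for $w\in\B(1)$ and $x=\Psi^{-1}(w)$,
\begin{equation}\label{gammaformula}
\gamma(w)=\sum_{j\ge0}d^{-j-1}\bigl(\ell-\nu(f^j(x))\bigr).
\end{equation}
Thus $\gamma\le\gamma_1:=\ell/(d-1)$ on $\B(1)$, and $\gamma>0$ away from the origin. For $w\ne0$ define
\[M(w):=\sup_{|s|\le1}\gamma(sw),\qquad\varrho(w):=\gamma(w)/M(w).\]
The function $\varrho$ is invariant under both $A$ and $T$. We will find where it is smallest.

By (4) and Hensel's lemma, $f^{-1}(0)$ lies in $\B(1)$ and reduces bijectively to the set of solutions in (4). Put $Z=\Psi(f^{-1}(0))\setminus\{0\}$. We claim that
\begin{equation}\label{minimum}
\varrho\ge1-1/d,\qquad\text{with equality exactly on }\bigcup_{i\in\Z}A^iZ.
\end{equation}
It suffices to consider $\tau<|w|\le1$.

Suppose $|w|=1$. For each $J$, Lemma~\ref{onto} shows that only finitely many points reach $o$ within $J$ steps under $\overline f$. We can choose a unit $s$ so that the reduction of $sw$ is not one of them. Letting $J\to\infty$ in \eqref{gammaformula} gives $M(w)=\gamma_1$. Also $\nu(x)=0$, so $\gamma(w)\ge\ell/d=(1-1/d)\gamma_1$. Equality holds exactly when $f^j(x)\in\B(\tau)$ for all $j\ge1$. This means $f(x)=0$, or equivalently $w\in Z$.

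Suppose $\tau<|w|<1$, and put $m=\gamma_1+d^{-1}\log|w|$, so that $m>\gamma_1/d$. The term $j=0$ of \eqref{gammaformula} shows that $M(w)\le m$. By \eqref{annulus} we have $\nu(f(x))=0$, so $\gamma(w)\ge m-\gamma_1/d^2$. Hence $\varrho(w)>1-1/d$. This proves \eqref{minimum}.

So $T$ preserves $\bigcup_iA^iZ$. On $A^iZ$ the function $\gamma$ takes the value $d^{i-1}\ell$. It follows that $e=d^j$ for some $j\ge1$, and that $\sigma=A^{-j}T$ permutes $Z$. By (4), the reduction of $Z$ spans $\overline k^N$. Hence $\sigma$ and $\sigma^{-1}$ have integral entries, and $\overline\sigma=\id$ by (4) again. As the points of $Z$ have distinct reductions, $\sigma$ fixes each of them. They span $\C^N$, so $\sigma=\id$. Therefore $T=A^j$ and $g=f^j$.
\end{proof}

\subsection{Almost all maps}
Let $\cV$ be the affine space over $\F_p$ of $(N+1)$-tuples of forms of degree $d$. Let $\cV_0$ be the linear subspace on which all the forms vanish at $o$ and $f_0$ vanishes there to order at least two. It has codimension $2N+1$.

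\begin{lemma}\label{generic}
Conditions (1), (2) and (4) of Definition~\ref{simpledef} hold on a dense open subset of $\cV_0$.
\end{lemma}

\begin{proof}
Consider the open set on which $f_1,\dots,f_N$ have $d^N$ simple common zeros, all lying in $\overline k^N$ and spanning it. Condition (2) holds there. Condition (4) is open there: on the finite \'etale cover which orders the zeros, a given permutation is induced by a linear map along a closed subset. Condition (1) is open as well, and can be met by taking for $f_0$ the $d$-th power of a suitable linear form. It remains to find one example satisfying (4).

Choose $S\subset\overline k$ of size $d$ containing $0$ and $1$. The grid $S^N\subset\P^N$ is a transverse intersection of $N$ hypersurfaces of degree $d$. A projective transformation fixing $0$, the basis vectors $e_i$, and the points $e_1+e_j$ for $j\ge2$ is the identity. So the stabilizer of the grid in $\PGL_{N+1}(\overline k)$ is finite. Choose a hyperplane which misses the grid and is preserved by no non-trivial element of this stabilizer. In coordinates which keep the origin and put this hyperplane at infinity, (4) holds.
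\end{proof}

\begin{proof}[Proof of Theorem~\ref{introtorelli}]
We show that almost all $f$ satisfy every hypothesis of Theorem~\ref{simplethm}.

Let $v$ be a place whose residue field $k_v$ has $q_v$ elements. By Lemma~\ref{generic}, a proportion $(1+o(1))q_v^{-2N-1}$ of $\cV(k_v)$ satisfies (1), (2) and (4), as $q_v\to\infty$. Changing coordinates moves the pair $(o,\{x_0=0\})$ to any pair consisting of a $k_v$-point and a $k_v$-hyperplane not containing it. There are $(1+o(1))q_v^{2N}$ such pairs. A tuple determines its pair, as its base point together with the image of its derivative there. Finally, (3) holds for a proportion $1-1/q_v$ of the lifts modulo $\pi^2$. So for large $q_v$, a proportion at least $1/(2q_v)$ of the tuples modulo $\pi^2$ force an asymmetric simple degeneration at $v$.

Let $\Sigma$ be a finite set of such places, outside the support of $D$. By Riemann--Roch, $H^0(nD)$ surjects onto $\prod_{v\in\Sigma}\cO_v/\pi_v^2$ for large $n$. The tuples having no asymmetric simple degeneration therefore have upper density at most $\prod_{v\in\Sigma}(1-1/(2q_v))$. Since $\sum_v1/q_v$ diverges, this density is zero.

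It remains to treat the multipliers. The fixed scheme of $f$ has length $1+d+\dots+d^N$, so the multipliers of fixed points have bounded degree over $K$. Only finitely many roots of unity have such a degree. Let $\zeta$ be one of these, or zero. The pairs consisting of an endomorphism in $\cV$ and a fixed point form an irreducible variety of dimension $\dim\cV$, open in a vector bundle over $\P^N$. The derivative at a given fixed point ranges over a dense set of matrices, so having $\zeta$ as a multiplier is a proper closed condition on this variety.

Thus, outside a hypersurface of $\cV$, a tuple defines an endomorphism at whose fixed points no multiplier is zero or a root of unity. The fixed points are then simple, so there is more than one. By \eqref{annulus}, only one of them can reduce to $o$ at a simple degeneration. A hypersurface has density zero, and the theorem follows.
\end{proof}

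\section{Related results and further questions}\label{future}

\subsection{The diagonal and free semigroups}
Theorem~\ref{intromain} connects Carney's questions with the dynamical Manin--Mumford problem of \cite{GTZ} and with the questions on semigroups raised in \cite{BHPT}.

\begin{cor}\label{equivalences}
Let $f,g$ be endomorphisms of $\P^N_{\overline K}$ of degree at least two, and suppose $f$ has a marked source at some place. The following are equivalent:
\begin{enumerate}
\item The set $\{\widehat h_f+\widehat h_g<\epsilon\}$ is Zariski dense for every $\epsilon>0$.
\item $\Prep(f)=\Prep(g)$.
\item $f^b\circ g^n=f^{2b}$ for some $b,n\ge1$.
\item The diagonal of $\P^N\times\P^N$ is preperiodic under $f^b\times g^n$ for some $b,n\ge1$.
\item $f$ and $g$ do not freely generate a semigroup.
\end{enumerate}
\end{cor}

\begin{proof}
The first three are equivalent by Proposition~\ref{hodge} and Theorem~\ref{intromain}. Under (3), equation \eqref{iterated} shows that every forward image of the diagonal is a component of the $N$-dimensional variety $\{f^b(x)=f^b(y)\}$, which gives (4). Under (4), the union of the forward images is finite over both factors, which gives (2). Clearly (3) implies (5). Finally, Beaumont \cite{Bea} proves that two endomorphisms polarized by the same line bundle, with different sets of preperiodic points, generate a free semigroup of rank two. So (5) implies (2).
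\end{proof}

\subsection{Maps without a marked source}
Theorem~\ref{intromain} is false for arbitrary $f$. All maps defined over $\overline\F_p$ have the same preperiodic points, and they have no sources. A source which is not marked is also insufficient. The additive polynomials $x^p+tx$ and $x^p+(t+1)x$ over $\F_p(t)$ commute, so they have the same preperiodic points, and $0$ is a source at the place $t=\infty$. But the relation of Theorem~\ref{intromain} would give $t^b(t+1)^n=t^{2b}$ on differentiating at $0$.

These examples come from the constant field and from an algebraic group. It is natural to ask whether every failure of the relation is explained by these two constructions, possibly applied along the fibers of an invariant fibration. We do not prove this. Our argument needs all $N$ directions to be expanded at a single place, whereas a map may expand different directions at different places. Combining the renormalizations at several places appears to be the next step toward a complete classification.

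\end{document}
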